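\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypH}{Hypothesis H}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\veps}{\varepsilon}
\newcommand{\grd}{\mathfrak{d}}
\newcommand{\grn}{\mathfrak{n}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Cl}{Cl}

\title[Bounded denominators and affine Ch\^atelet surfaces]{Bounded denominators and integral points on generalised affine Ch\^atelet surfaces}
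\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mitankin's theorem that, under Schinzel's hypothesis, the Brauer--Manin obstruction governs the existence of integral points on generalised affine Ch\^atelet surfaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $a$ be a non-zero squarefree integer and put $K = \QQ(\sqrt a)$. We are concerned with integer solutions to
\begin{equation}\label{eq:X}
	X: \quad \N_K(x, y) = P(t),
\end{equation}
where $P(t) \in \ZZ[t]$ has no repeated root and $\N_K(x,y)$ is the norm of $x + \omega y$. Here $\omega = -(1+\sqrt a)/2$ if $a \equiv 1 \bmod 4$, and $\omega = \sqrt a$ otherwise. Following \cite{Mit20}, we call $X$ a \emph{generalised affine Ch\^atelet surface}. Equation \eqref{eq:X} also defines a scheme $\X$ over $\ZZ$, and we write $\X(\A_\ZZ) = X(\RR) \times \prod_p \X(\ZZ_p)$.

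Local solubility need not produce an integral point. In the integral Brauer--Manin obstruction of Colliot-Th\'el\`ene and Xu \cite{CTX09}, each subgroup $\cA$ of $\Br X$ cuts out a subset $\X(\A_\ZZ)^{\cA}$ of $\X(\A_\ZZ)$ containing $\X(\ZZ)$. One asks whether $\X(\ZZ)$ is non-empty whenever this subset is. For rational points, a method going back to Colliot-Th\'el\`ene and Sansuc \cite{CTS82} settles the analogous question (see \cite{CTSD94}), subject to the following conjecture.

\begin{hypH}[Schinzel]
Suppose that $Q_1, \dots, Q_r \in \ZZ[u]$ are non-constant and irreducible, that their leading coefficients are positive, and that no prime divides $Q_1(u) \cdots Q_r(u)$ for all $u \in \ZZ$. Then $Q_1(u), \dots, Q_r(u)$ are simultaneously prime for infinitely many positive integers $u$.
\end{hypH}

Our purpose is to give a simple proof of the following result of Mitankin \cite[Thm~1.1]{Mit20}.

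\begin{theorem}\label{thm:main}
Assume Hypothesis~H. Let $X$ be given by \eqref{eq:X}, where $P = P_1 \cdots P_n$ is separable over $\QQ$ and each $P_i$ is irreducible in $\ZZ[t]$. Suppose that $P_1$ is linear, or more generally that it is non-constant and its splitting field has discriminant coprime to that of $K$. Let $\cA \subseteq \Br X$ be generated by the quaternion algebras $(a, P_i(t))$.
\begin{enumerate}
	\item[(i)] If $\X(\A_\ZZ)^{\cA}$ has unbounded image in $X(\RR)$, then $\X(\ZZ) \neq \emptyset$.
	\item[(ii)] Let $(x_v, y_v, t_v)_v$ be a point of $\X(\A_\ZZ)^{\cA}$ with $(x_\infty, y_\infty, t_\infty)$ on an unbounded connected component of $X(\RR)$. For every finite set $S$ of primes and every $\veps > 0$, some $(x,y,t) \in \X(\ZZ)$ satisfies $|t - t_p|_p < \veps$ for all $p \in S$.
\end{enumerate}
\end{theorem}

Before \cite{Mit20}, Gundlach \cite{Gun13} had treated $x^2 + y^2 + t^k = m$ under Hypothesis~H, and Berg \cite{Ber17} had studied $\Br X$ and failures of the integral Hasse principle for \eqref{eq:X}. Afterwards Cao, Wei and Xu \cite{CWX18} proved, also under Hypothesis~H, a strong approximation theorem for a much wider class of norm equations. Their result involves the whole algebraic Brauer group rather than $\cA$, and their method relies on strong approximation with Brauer--Manin obstruction for tori.

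As in \cite{Mit20}, we look for an integer $t$ whose fibre has a rational point, and we force auxiliary split primes to divide $P(t)$ so that this fibre has an integral point too. That plan is Mitankin's, and he credits Heath-Brown with suggesting his criterion \cite[Prop.~1.2]{Mit20} for the second step. It calls for a prime in each non-trivial narrow ideal class, each dividing $P(t)$ exactly once, and it is proved by analysing the factorisation of the squarefree part of $P(t)$. We use a square factor of $P(t)$ instead, and ignore the rest of the factorisation.

\begin{proposition}\label{prop:conic}
Let $K$ be a quadratic field and let $D$ be a positive integer such that every ideal class of $K$ contains an integral ideal dividing $(D)$. If a non-zero integer $m$ is divisible by $D^2$ and is the norm of an element of $K$, then it is the norm of an element of $O_K$.
\end{proposition}

The proof takes a few lines: a rational solution is multiplied by one element of norm $1$. The principle that the class group bounds denominators is classical. It underlies the rational equivalence ``without essential denominator'' of forms in one genus \cite[\S3]{Cox89} and the solution of norm equations in $S$-units \cite{Sim02}. The action of the norm one torus is also central to \cite{CWX18}.

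What makes Proposition~\ref{prop:conic} effective here is that $D^2 \mid P(t)$ holds as soon as $t$ is $p$-adically close to a root $\theta_p \in \ZZ_p$ of $P$ for each $p \mid D$. It is therefore enough to approximate the obvious local points $(0,0,\theta_p)$. This removes several parts of the argument in \cite{Mit20}.
\begin{itemize}
	\item Neither the sign of $P(t)$ nor the residue of $a$ modulo $8$ needs attention, and the narrow class group is not required.
	\item The auxiliary primes may divide $P(t)$ to high powers, so no local points with prescribed valuation have to be constructed.
	\item For the same reason these primes need only \emph{generate} the class group. We still use the Hilbert class field, but not the structure of its Galois group over $\QQ$, and the density of completely split primes takes the place of Chebotarev's theorem.
\end{itemize}
Finally, we find the rational point by a direct use of reciprocity, in the manner of \cite{CTSD94}. Thus the auxiliary varieties of \cite[\S5]{Mit20} and the existence theorem for numbers with prescribed Hilbert symbols are not needed either.

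\subsection{An example}
The mechanism is already visible for class number $3$.

\begin{example}
Take $a = -23$ and consider
\[
	X: \quad x^2 - xy + 6y^2 = t^3 + t + 1.
\]
The fibre $t = 1$ contains the rational point $(3/2, 1/2)$. It has no integral point, since $(2x-y)^2 + 23y^2 = 12$ is insoluble in integers. Hence the two ideals of norm $3$ are non-principal. Their classes are inverse to each other, so they are the two non-trivial classes, and we may take $D = 3$. Now $9 \mid P(t)$ when $t \equiv 7 \bmod 9$, so in this progression every fibre with a rational point has an integral one. For instance, $(15, 6, 7) \in \X(\ZZ)$.
\end{example}

\subsection*{Structure}
Section~\ref{sec:BM} expresses orthogonality to $\cA$ through Hilbert symbols. Proposition~\ref{prop:conic} is proved in section~\ref{sec:conics}, and a suitable $D$ is found in section~\ref{sec:generators}. Hypothesis~H enters only in section~\ref{sec:proof}, where Theorem~\ref{thm:main} is deduced.

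\subsection*{Notation}
The letter $p$ denotes a prime and $v$ a place of $\QQ$. For a number field $k$, the symbols $O_k$, $d_k$ and $\Cl(k)$ stand for the ring of integers, the discriminant and the ordinary ideal class group. A bar denotes conjugation in $K$. We write $F$ for the splitting field of $P_1$, so that $\gcd(d_F, d_K) = 1$; in the linear case $F = \QQ$. We assume $a \neq 1$ until the last paragraph of section~\ref{sec:proof}. Thus $K$ is a quadratic field and $O_K = \ZZ + \ZZ\omega$.

\section{The Brauer--Manin condition}\label{sec:BM}

We use the following standard facts \cite[Ch.~III--IV]{Ser73}. For $b \in \QQ_v^\times$, the Hilbert symbol $(a,b)_v$ is $1$ if $\N_K$ represents $b$ over $\QQ_v$ and $-1$ if not. It is multiplicative in $b$, and it equals $1$ if $v$ is an odd prime at which $a$ and $b$ are units. For $b \in \QQ^\times$ one has the product formula $\prod_v (a,b)_v = 1$. By the Hasse--Minkowski theorem, $b$ is a norm from $K$ if $(a,b)_v = 1$ for all $v$.

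The surface $X$ is smooth because $P$ is separable. The algebras $(a, P_i(t))$ and $(a, P(t)/P_i(t))$ have the same class over $\QQ(X)$, and the open sets $P_i \ne 0$ and $P/P_i \neq 0$ cover $X$. Hence this class lies in $\Br X$. For $M \in X(\QQ_v)$ put $\chi_{i,v}(M) = 1$ if its value at $M$ is trivial in $\Br \QQ_v$, and $\chi_{i,v}(M) = -1$ otherwise. In particular,
\begin{equation}\label{eq:symbol}
	\chi_{i,v}(x,y,t) = (a, P_i(t))_v \quad \text{if } P(t) \neq 0.
\end{equation}
Each function $\chi_{i,v}$ is locally constant, and an adelic point $(M_v)$ has $\chi_{i,v}(M_v) = 1$ for almost all $v$ \cite[Props.~8.2.9 and~8.2.1]{Poo17}. By definition, $\X(\A_\ZZ)^{\cA}$ consists of those $(M_v) \in \X(\A_\ZZ)$ with
\begin{equation}\label{eq:over v}
	\prod_v \chi_{i,v}(M_v) = 1, \qquad i = 1, \dots, n.
\end{equation}

The points with $P(t) \neq 0$ are dense in $X(\QQ_v)$. Indeed, where $P(t) = 0$ we have $P'(t) \neq 0$, so $x, y$ are local coordinates and can be moved off $\N_K(x,y) = 0$. Together with \eqref{eq:symbol} and local constancy, this shows that $\chi_{i,v}$ is identically $1$ when $a$ is a square in $\QQ_v$. Since $P(t) = \N_K(x,y)$ on $X$, it also shows that
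\begin{equation}\label{eq:over i}
	\prod_{i=1}^n \chi_{i,v}(M) = 1 \quad \text{for all $v$ and all } M \in X(\QQ_v).
\end{equation}

\section{Denominators on affine conics}\label{sec:conics}

We prove Proposition~\ref{prop:conic}. The integer $m/D^2$ is a norm from $K$, say $m/D^2 = \alpha \bar\alpha$. Write $(\alpha) = \grn \grd^{-1}$ with coprime integral ideals $\grn$ and $\grd$. Then $\grn \bar\grn = (m/D^2) \grd \bar\grd$. As $\bar\grd$ is coprime to $\bar\grn$, it divides $\grn$, which means that
\begin{equation}\label{eq:inclusion}
	\alpha \grd \subseteq \bar\grd.
\end{equation}
The hypothesis on $D$, applied to the class of $\grd$, provides $\beta \in K^\times$ with $D \in \beta\grd \subseteq O_K$. The element $D\alpha\bar\beta/\beta$ has norm $m$. Since $D/\beta \in \grd$, we have
\[
	D\alpha\bar\beta/\beta \in \bar\beta \alpha \grd \subseteq \bar\beta\, \bar\grd \subseteq O_K,
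\]
as required. \qed

\section{Generators for the class group}\label{sec:generators}

Two textbook results are needed in this section.
\begin{enumerate}
	\item[(A)] For each subgroup $G \subseteq \Cl(K)$ there is an unramified abelian extension $E/K$ of degree $[\Cl(K) : G]$ in which every prime ideal with class in $G$ splits completely. It is the subfield of the Hilbert class field fixed by $G$ \cite[Cor.~5.24]{Cox89}.
	\item[(B)] Let $E$ and $L$ be number fields with $L/\QQ$ Galois. If all but finitely many of the primes that split completely in $L$ also split completely in $E$, then $E \subseteq L$. See \cite[Thm~8.19]{Cox89}, applied to the Galois closure of $E$.
\end{enumerate}
For (B) one only needs that the primes splitting completely in a Galois field of degree $d$ have Dirichlet density $1/d$, which follows from the simple pole of its zeta function. Indeed, $L$ and the Galois closure of $LE$ then have the same degree.

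\begin{proposition}\label{prop:D}
Let $S$ be a finite set of primes. There is an integer $D$ satisfying the hypothesis of Proposition~\ref{prop:conic} such that, for every $p \mid D$, the prime $p$ lies outside $S$, the integer $a$ is a square in $\QQ_p$, and $P$ has a root in $\ZZ_p$.
\end{proposition}

\begin{proof}
Let $T$ be the set of primes outside $S$ which split completely in $KF$ and do not divide the leading coefficient of $P_1$. For $p \in T$ the field $KF$ embeds in $\QQ_p$, so $a$ is a square in $\QQ_p$ and $P_1$ has a root in $\ZZ_p$.

Let $G \subseteq \Cl(K)$ be generated by the prime ideals above $T$, and let $E$ be as in (A). Every $p \in T$ splits completely in $E$, so $E \subseteq KF$ by (B). As $E/K$ is unramified, a prime ramifying in $E \cap F$ would divide both $d_K$ and $d_F$. Hence $E \cap F = \QQ$, by Minkowski's theorem that $\QQ$ has no non-trivial extension unramified at all primes. Since $F/\QQ$ is Galois, we get
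\[
	[E : \QQ] = [EF : F] \le [KF : F] \le 2.
\]
Thus $E = K$ and $G = \Cl(K)$. This group is finite, so every class contains a product of prime ideals above $T$. Choose one such integral ideal in each class and let $D$ be the product of their norms.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first find a fibre with a rational point. The argument is that of \cite{CTS82} and \cite[\S4]{CTSD94}; we give it in full, starting from Hypothesis~H itself.

\begin{lemma}\label{lem:rational}
In the situation of Theorem~\ref{thm:main}(ii), there is an integer $t$ such that $|t - t_p|_p < \veps$ for all $p \in S$ and $P(t)$ is the norm of an element of $K^\times$.
\end{lemma}

\begin{proof}
Write $M_v = (x_v, y_v, t_v)$. We shall find an integer $t$ satisfying the approximation conditions, with $P(t) \neq 0$ and
\begin{equation}\label{eq:goal}
	(a, P_i(t))_v = \chi_{i,v}(M_v)
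\end{equation}
for all $i$ and $v$. Then \eqref{eq:over i} gives $(a, P(t))_v = 1$ for all $v$, so $P(t)$ is a norm.

Enlarge $S$ to contain the primes dividing $2a$ or the leading coefficient of $P$, the primes $p \le \deg P$, and the primes with $\chi_{i,p}(M_p) = -1$ for some $i$. By section~\ref{sec:BM}, we may move $M_p$ slightly within the open set $\X(\ZZ_p)$ so that $P(t_p) \neq 0$ for $p \in S$.

There is a sign $\eta$ such that \eqref{eq:goal} holds at $v = \infty$ whenever $\eta t$ is large. If $a > 0$, both sides are $1$. If $a < 0$, then $\N_K$ is definite, so the component of $M_\infty$ projects onto an unbounded interval of the $t$-line, and each $\chi_{i,\infty}$ is constant on that component.

The Chinese remainder theorem gives $t_0 \in \ZZ$ and a modulus $b$, composed of primes in $S$, such that every integer $t \equiv t_0 \bmod b$ satisfies
\[
	|t - t_p|_p < \veps \quad \text{and} \quad P_i(t)/P_i(t_p) \in (\ZZ_p^\times)^2 \qquad (p \in S,\ 1 \le i \le n).
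\]
For such $t$, \eqref{eq:goal} holds at all $p \in S$. Put $c_i = \prod_{p \in S} |P_i(t_p)|_p^{-1}$, which divides $P_i(t_0)$. Replacing $b$ by $\pm b c_1 \cdots c_n$, we may assume that $b$ has sign $\eta$ and is divisible by each $c_i$. Then
\[
	Q_i(u) = \pm P_i(t_0 + bu)/c_i
\]
lies in $\ZZ[u]$, and we choose the sign to make its leading coefficient positive. No prime in $S$ divides a value of $Q_1 \cdots Q_n$. Modulo a prime $p \notin S$ this product has degree $\deg P < p$, so it does not vanish at every residue. Hence it has no fixed prime divisor. In particular each $Q_i$ is primitive, so it is irreducible in $\ZZ[u]$, or equal to $1$ if $P_i$ is constant. Hypothesis~H, applied to the non-constant $Q_i$, now yields $t = t_0 + bu$ with $\eta t$ as large as we please and
\[
	P_i(t) = \pm c_i q_i, \qquad i = 1, \dots, n,
\]
where each $q_i$ is a prime or $1$.

Fix $i$. We have arranged \eqref{eq:goal} at $\infty$ and on $S$. At any other prime $p \neq q_i$ both sides equal $1$. So \eqref{eq:goal} fails for at most one place. But each side has product $1$ over all places, by the product formula and by \eqref{eq:over v}. Therefore it fails nowhere.
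\end{proof}

We now prove part (ii) of Theorem~\ref{thm:main}. Take $D$ from Proposition~\ref{prop:D}. For each $p \mid D$ choose a root $\theta_p \in \ZZ_p$ of $P$, and replace the $p$-component of the given adelic point by
\[
	(0, 0, \theta_p) \in \X(\ZZ_p).
\]
The components at $S$ and at $\infty$ are unchanged. Condition \eqref{eq:over v} persists, because $a$ is a square in $\QQ_p$ for $p \mid D$. Apply Lemma~\ref{lem:rational} to the new adelic point, with the primes dividing $D$ added to $S$ and with $\min(\veps, D^{-2})$ in place of $\veps$. We obtain an integer $t$ with $|t - t_p|_p < \veps$ for $p \in S$, such that $P(t)$ is a norm from $K^\times$ and
\[
	|P(t)|_p = |P(t) - P(\theta_p)|_p \le |t - \theta_p|_p < D^{-2} \le |D^2|_p \quad \text{for all } p \mid D.
\]
Thus $D^2 \mid P(t)$, and Proposition~\ref{prop:conic} gives $x, y \in \ZZ$ with $\N_K(x,y) = P(t)$. This proves (ii). Part (i) follows, since the real algebraic set $X(\RR)$ has finitely many components, so any unbounded subset meets an unbounded one.

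There remains the degenerate case $a = 1$, where the norm form is read as $x(x-y)$ or as $x^2 - y^2$. The first form represents every integer. The second represents, over $\ZZ$ and over $\ZZ_2$ alike, exactly the elements not congruent to $2$ modulo $4$. In either case any integer $t$ close enough to $t_p$ for all $p \in S \cup \{2\}$ lifts to an integral point. \qed

\begin{remark}
The proof allows the condition on discriminants to be relaxed in two ways. First, it served only to show that $E \cap F = \QQ$, so it suffices that $F$ meet the Hilbert class field of $K$ in $\QQ$. Secondly, it can be dropped when the narrow class group of $K$ is killed by $2$. In that case $\bar\grd = \gamma \grd$ for some $\gamma \in K$ of norm $1$, and \eqref{eq:inclusion} gives $\alpha/\gamma \in O_K$. The conclusion of Proposition~\ref{prop:conic} then holds with $D = 1$. This includes the case of narrow class number at most $2$ noted in \cite[Rem.~3.1]{Mit20}.
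\end{remark}

\end{document}
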